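\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\lie}{\mathcal{L}}

\begin{document}

\title[Jacobi structures and contact $\N Q$-manifolds]{A short proof of the correspondence between Jacobi structures and contact $\N Q$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary, self-contained proof of Mehta's theorem that Jacobi manifolds correspond to degree $1$ contact $\N Q$-manifolds with fixed contact form, and that Poissonization corresponds to symplectization. One integration by parts puts both the contact form and its symplectization in canonical form. The condition $Q^2=0$ then needs to be tested on only one function.
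\end{abstract}

\maketitle

\section{Introduction}

A \emph{Jacobi structure} \cite{kirillov,lich} on a manifold $M$ consists of a bivector field $\Lambda$ and a vector field $R$ such that
\begin{equation}\label{eqn:jacobi}
[\Lambda,\Lambda]=2R\Lambda, \qquad [R,\Lambda]=0.
\end{equation}
Its \emph{Poissonization} is the Poisson bivector field $e^{-t}(\Lambda+\partial_t\wedge R)$ on $M\times\R$. Mehta \cite[Theorems 3.4 and 4.5]{mehta} proved that Jacobi manifolds are in one-to-one correspondence with degree $1$ contact $\N Q$-manifolds with fixed contact form, and that this correspondence fits into a commutative square:
\begin{equation}\label{diag}
\xymatrix{
\fbox{Jacobi} \ar@{<->}[rr] \ar[d]_{\text{Poissonization}} && \fbox{Contact $\N Q$, degree $1$} \ar[d]^{\text{symplectization}} \\
\fbox{Poisson} \ar[rr] && \fbox{Symplectic $\N Q$, degree $1$}}
\end{equation}

The aim of this note is to prove both statements using only the Leibniz rule and linear algebra. The argument rests on two observations.
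\begin{itemize}
\item After an integration by parts, \emph{every} $1$-form $\alpha$ of degree $1$ reads $d\theta+p_i\,dx^i$, for unique functions $\theta$ and $p_i$. It is contact exactly when $(x^i,p_i,\theta)$ are coordinates. Applied to $e^t\alpha$, the same step gives the square \eqref{diag}.
\item A contact vector field of degree $2$ vanishes as soon as it annihilates $\theta$. The degree $1$ contact vector field attached to $(\Lambda,R)$ has $Q(\theta)=-\Lambda$. So $Q^2=0$ amounts to the one equation $Q(\Lambda)=0$, whose two components are \eqref{eqn:jacobi}.
\end{itemize}

The correspondence was first mentioned by \v{S}evera \cite{severa}, and we know of three proofs. Mehta divides by the $\R[1]$-action of the Reeb vector field, shows that the quotient is symplectic, and invokes Roytenberg's classification of degree $1$ symplectic $\N$-manifolds \cite{roytenberg}. He then evaluates the contact Hamiltonian of $[Q,Q]$, and normalizes the symplectization with the flow of the Euler vector field. The recent account \cite{cmm} follows the same route to the correspondence. Grabowski \cite{grabowski} goes through a theory of graded symplectic principal $\R^\times$-bundles and the classification of the linear ones. Vitagliano \cite{vitagliano} goes through a general description of vector bundle valued forms, and of their compatibility with $Q$, by Spencer data; see also \cite{cs}. The proof below needs no quotient, no symplectic classification, no Spencer data, and no bracket of contact Hamiltonians. The papers \cite{mehta,grabowski,vitagliano} also contain results in higher degrees, which we do not address. Nontrivial line bundles, allowed in \cite{grabowski,vitagliano}, are discussed in Remark \ref{rmk:line}.

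Several ingredients have precedents, although we prove everything that we use. The decomposition of $\alpha$ is the odd version, for $1$-forms, of the decomposition of linear forms on a vector bundle by Bursztyn and Cabrera \cite[Proposition 2.5]{bc}. It carries the same information as Vitagliano's Spencer data, and $\theta$ is Mehta's Euler function. Proposition \ref{prop:vf} consists of Lie's classical formulas for a contact vector field, with signs inserted (compare \cite[Proposition 2.4]{mehta}). The resulting $Q$ is the one in \cite{mehta}; up to signs, it is the Lichnerowicz--Jacobi differential \cite{llmp}. Our contribution is the direct route, and in particular the reduction of $Q^2=0$ to $Q^2(\theta)=0$, which we have not seen elsewhere.

\subsection{Conventions}
An $\N$-manifold $\cM$ with body $M$ has local coordinates $x^i$ of degree $0$, which are coordinates on $M$, and finitely many coordinates of positive degree, in which functions are polynomial. Repeated indices are summed.

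Our signs for forms are those of \cite{mehta}. The word ``degree'' refers to the internal degree, while signs are governed by its sum with the form degree. Thus $dx^i$ is odd, and $df$ is even if $|f|=1$. For a vector field $X$ of degree $k$, the contraction $\iota_X$ is the derivation of parity $k+1$ with $\iota_Xf=0$ and $\iota_X df=X(f)$, and
\[
\lie_X=\iota_X d+(-1)^k d\,\iota_X .
\]
Partial derivatives act from the left, so $df=dz^a\,\partial f/\partial z^a$ in any coordinates $z^a$.

Multivector fields on $M$ are regarded as functions on $T^*[1]M$, with the degree $1$ coordinate $p_i$ standing for $\partial/\partial x^i$. We abbreviate $\partial_i=\partial/\partial x^i$ and $\partial^i=\partial/\partial p_i$. The operator $p_i\partial^i$ multiplies an $r$-vector field by $r$. The Schouten bracket in \eqref{eqn:jacobi}, with Lichnerowicz's sign, is
\begin{equation}\label{eqn:schouten}
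[A,B]=\partial^iA\,\partial_iB+(-1)^{|A|}\,\partial_iA\,\partial^iB .
\end{equation}

\section{Contact $\N$-manifolds of degree $1$}

In this section, we determine all degree $1$ contact forms and their contact vector fields.

\subsection{Definitions}
A $1$-form $\alpha$ of degree $1$ on $\cM$ is \emph{contact} if it vanishes nowhere and $d\alpha$ is nondegenerate on $\ker\alpha$. As usual, these conditions can be checked on the graded tangent spaces $T_m\cM$ for $m\in M$, where all functions of positive degree take the value $0$. (The matrix of a homogeneous bundle map is block triangular, with diagonal blocks of degree $0$.) A vector field $X$ is \emph{contact} if $\lie_X\alpha$ is a function times $\alpha$.

The model is
\[
\cJ=T^*[1]M\times\R[1], \qquad \alpha_0=d\theta+p_i\,dx^i,
\]
where $\theta$ is the coordinate on $\R[1]$ and $p_i\,dx^i$ is the Liouville form. Each function on $\cJ$ is uniquely of the form $A+\theta B$, with $A$ and $B$ multivector fields on $M$.

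\subsection{The structure of contact forms}

\begin{prop}\label{prop:normal}
Let $\alpha$ be any $1$-form of degree $1$ on an $\N$-manifold $\cM$ with body $M$. There is a unique map $\Phi\colon\cM\to\cJ$ over the identity of $M$ such that $\Phi^*\alpha_0=\alpha$. It is an isomorphism if and only if $\alpha$ is contact.
\end{prop}

\begin{proof}
Let $\xi^\mu$ be the coordinates of degree $1$ in a chart. For degree reasons, $\alpha=a_\mu(x)\,d\xi^\mu+b_{i\mu}(x)\,\xi^\mu dx^i$. Integrating the first term by parts, we get
\[
\alpha=d\theta+p_i\,dx^i, \qquad\text{where}\quad \theta=a_\mu\xi^\mu,\quad p_i=(b_{i\mu}+\partial_ia_\mu)\xi^\mu .
\]
No other degree $1$ functions $\theta,p_i$ will do, since the coefficients of the $d\xi^\mu$ determine $\theta$, and then $\alpha-d\theta$ determines the $p_i$. So $\Phi$ exists and is unique over each chart, and therefore globally.

Fix $m\in M$ and write $T_m\cM=T_mM\oplus V$, where $V$ is spanned by the directions of the coordinates of positive degree. At $m$ we have $\alpha=d\theta$ and $d\alpha=dp_i\,dx^i$, and the covectors $d\theta$ and $dp_i$ vanish on $T_mM$. Hence $\ker\alpha=T_mM\oplus K$, with $K=V\cap\ker d\theta$. Both summands are isotropic for $d\alpha$, which pairs them through the map $dp\colon K\to T^*_mM$. So $\alpha$ is contact at $m$ if and only if $d\theta|_V\neq0$ and $dp|_K$ is bijective, that is, if and only if
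\[
(dp,d\theta)\colon V\to T_m^*M\oplus\R
\]
is bijective. This says that there are no coordinates of degree greater than $1$, and that the matrix expressing $(p_i,\theta)$ in terms of the $\xi^\mu$ is invertible at $m$. It holds for all $m$ exactly when $\Phi$ is an isomorphism.
\end{proof}

In particular, $\alpha_0$ is contact. From now on $\alpha$ is contact, and we use $\Phi$ to identify $(\cM,\alpha)$ with $(\cJ,\alpha_0)$.

\subsection{Contact vector fields}

\begin{prop}\label{prop:vf}
For each function $h$ of degree $k+1$, there is a unique contact vector field $X$ of degree $k$ with $\iota_X\alpha=h$. It is given by
\begin{equation}\label{eqn:vf}
X(x^i)=(-1)^{k+1}\partial^ih,\qquad
X(p_i)=\partial_ih+p_i\,\partial_\theta h,\qquad
X(\theta)=h-p_i\partial^ih,
\end{equation}
and it satisfies $\lie_X\alpha=(-1)^k(\partial_\theta h)\,\alpha$.
\end{prop}

\begin{proof}
Let $X$ be any vector field of degree $k$, and set
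\[
h=\iota_X\alpha=X(\theta)+(-1)^{k+1}p_iX(x^i).
\]
We expand $(-1)^k\lie_X\alpha=dh+(-1)^k\iota_X(dp_i\,dx^i)$ in the basis $dx^i,dp_i,\alpha$, using $d\theta=\alpha+dx^i\,p_i$. The result is
\[
dx^i\bigl(\partial_ih+p_i\,\partial_\theta h-X(p_i)\bigr)
+dp_i\bigl(\partial^ih+(-1)^kX(x^i)\bigr)+\alpha\,\partial_\theta h .
\]
So $X$ is contact if and only if the first two equations in \eqref{eqn:vf} hold, and then $\lie_X\alpha$ is as stated. Given the first equation, the third is equivalent to $h=\iota_X\alpha$. Thus a prescribed $h$ comes from exactly one contact vector field over each chart, and by uniqueness these agree on overlaps.
\end{proof}

\begin{cor}\label{cor:test}
A contact vector field $X$ of degree $2$ with $X(\theta)=0$ is zero.
\end{cor}

\begin{proof}
Here $h=A+\theta B$ for a trivector field $A$ and a bivector field $B$. By \eqref{eqn:vf}, $X(\theta)=-2A-\theta B$. So $h=0$, and hence $X=0$.
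\end{proof}

\section{Contact $\N Q$-manifolds of degree $1$}

\begin{definition}
A \emph{degree $1$ contact $\N Q$-manifold with fixed contact form} is a triple $(\cM,\alpha,Q)$, where $\alpha$ is a degree $1$ contact form on the $\N$-manifold $\cM$, and $Q$ is a degree $1$ contact vector field with $Q^2=0$. Isomorphisms are required to preserve $\alpha$ and $Q$.
\end{definition}

By Proposition \ref{prop:vf}, degree $1$ contact vector fields $Q$ correspond bijectively to degree $2$ functions
\[
\iota_Q\alpha=\Lambda+\theta R,
\]
that is, to pairs consisting of a bivector field $\Lambda$ and a vector field $R$ on $M$. The same proposition gives $\lie_Q\alpha=-R\alpha$ and
\begin{equation}\label{eqn:q}
Q(x^i)=\partial^i\Lambda-\theta\,\partial^iR,\qquad
Q(p_i)=\partial_i\Lambda+\theta\,\partial_iR-Rp_i,\qquad
Q(\theta)=-\Lambda .
\end{equation}

\begin{prop}\label{prop:square}
We have $Q^2=0$ if and only if $(\Lambda,R)$ is a Jacobi structure.
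\end{prop}

\begin{proof}
The degree $2$ vector field $Q^2$ is contact, because $\lie_{Q^2}=(\lie_Q)^2$ takes multiples of $\alpha$ to multiples of $\alpha$. By Corollary \ref{cor:test}, it vanishes if and only if $Q^2(\theta)=-Q(\Lambda)$ does. By \eqref{eqn:q} and \eqref{eqn:schouten},
\[
Q(\Lambda)=Q(x^i)\,\partial_i\Lambda+Q(p_i)\,\partial^i\Lambda
=[\Lambda,\Lambda]-2R\Lambda-\theta\,[R,\Lambda].
\]
This is zero exactly when \eqref{eqn:jacobi} holds.
\end{proof}

The correspondence also matches isomorphisms. A diffeomorphism $\phi\colon M\to M'$ has a natural lift to the models, which preserves $\theta$ and $\alpha_0$ and transports multivector fields by $\phi$. By the uniqueness in Proposition \ref{prop:normal}, it is the only lift preserving the contact forms. By the uniqueness in Proposition \ref{prop:vf}, it relates $Q$ to $Q'$ if and only if $\phi$ takes $(\Lambda,R)$ to $(\Lambda',R')$. This completes the proof of the main theorem.

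\begin{thm}[Mehta]\label{thm:main}
The assignment $(M,\Lambda,R)\mapsto(\cJ,\alpha_0,Q)$, with $Q$ given by \eqref{eqn:q}, is a one-to-one correspondence between Jacobi manifolds and degree $1$ contact $\N Q$-manifolds with fixed contact form. More precisely, each $(\cM,\alpha,Q)$ comes from a unique Jacobi structure on its body $M$, through a unique isomorphism over the identity of $M$, and the isomorphisms on the two sides correspond bijectively.
\end{thm}

\begin{remark}\label{rmk:line}
Contact structures without a global contact form are handled by gluing. For a nowhere-vanishing function $a$ of degree $0$, integration by parts gives
\begin{equation}\label{eqn:rescale}
a\alpha=d(a\theta)+\theta\,da+ap_i\,dx^i .
\end{equation}
So rescaling $\alpha$ by $a$ replaces $(\theta,p_i)$ by $(a\theta,\,ap_i+\theta\,\partial_ia)$, which is the transformation law for $1$-jets, and it multiplies $\iota_Q\alpha$ by $a$. The ratios of the local contact forms therefore define a line bundle $L\to M$ with $\cM=(J^1L)[1]$, and contact vector fields of degree $1$ correspond to sections of $\wedge^2(J^1L)^*\otimes L$. Such a section is a bracket on $\Gamma(L)$, given locally by $\Lambda(df,dg)+fR(g)-gR(f)$. By Proposition \ref{prop:square}, $Q^2=0$ if and only if all the local pairs $(\Lambda,R)$ are Jacobi. This is the version of the correspondence found in \cite{grabowski,vitagliano}.
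\end{remark}

\section{Symplectization}

The \emph{symplectization} of $(\cM,\alpha,Q)$ is $\cM\times\R$, equipped with the form $\tilde\omega=d(e^t\alpha)$ and the Hamiltonian vector field $\tilde Q$ of $H=e^t\iota_Q\alpha$, defined by $\iota_{\tilde Q}\tilde\omega=dH$. Here $t$ is the coordinate on $\R$, of degree $0$. The identity \eqref{eqn:rescale} with $a=e^t$ reads
\[
e^t\alpha=d\tau+\tau\,dt+P_i\,dx^i,\qquad\text{where}\quad \tau=e^t\theta,\quad P_i=e^tp_i .
\]
Hence $\tilde\omega=d\tau\,dt+dP_i\,dx^i$. In other words, taking $(P_i,\tau)$ as the momenta conjugate to $(x^i,t)$ identifies $(\cM\times\R,\tilde\omega)$ with $T^*[1](M\times\R)$ and its canonical symplectic form.

Since $\lie_Q\alpha=-R\alpha$, the vector field $Q+R\,\partial_t$ preserves $e^t\alpha$. By the definition of the Lie derivative, its contraction with $\tilde\omega$ is then $dH$, so it equals $\tilde Q$.\footnote{The sign of the $\partial_t$ term agrees with \cite{cmm}. In \cite[Lemma 4.2]{mehta} it appears with the opposite sign, but the Hamiltonian is the same.} Moreover, $0=(\lie_Q)^2\alpha=-Q(R)\,\alpha$, so $\tilde Q^2=Q^2+Q(R)\,\partial_t=0$. The symplectization is thus a degree $1$ symplectic $\N Q$-manifold.

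\subsection{Poissonization}
The bottom arrow of \eqref{diag} sends a Poisson manifold $(N,\Pi)$ to $T^*[1]N$, with its canonical symplectic form and the Hamiltonian vector field of $\Pi$. So it only remains to read $H$ as a bivector field on $M\times\R$. Since $\Lambda$ is quadratic and $R$ is linear in the momenta,
\[
H=e^t\bigl(\Lambda(x,p)+\theta R(x,p)\bigr)=e^{-t}\bigl(\Lambda(x,P)+\tau R(x,P)\bigr).
\]
This is the Poissonization $e^{-t}(\Lambda+\partial_t\wedge R)$, which proves the second statement.

\begin{thm}[Mehta]
Under the correspondence of Theorem \ref{thm:main}, symplectization is Poissonization; that is, the square \eqref{diag} commutes.
\end{thm}

\end{document}
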